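\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Small injective projections by tilted slabs]{Large sets with small injective projections:\\ a short proof by tilted slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coen, Gillman, Keleti, King and Zhu proved that, given countably many lines in $\R^d$ and $t\in[0,1]$, some compact set of Hausdorff dimension $d-1+t$ projects injectively onto a set of dimension $t$ in each line. We give a short, self-contained proof of the whole theorem, including its statements on capacity and Hausdorff measure. The set is an intersection of periodic families of slabs. Injectivity comes from tilting some of the families slightly, and the size of the set is estimated on one vertical line at a time.
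\end{abstract}

\maketitle

\section{Introduction}

We write $\dim$ for Hausdorff dimension, $\pi_\ell$ for orthogonal projection onto a line $\ell$, and $B(z,r)$ for a closed ball. The Hausdorff measure defined by the sums $\sum g(\diam U_j)$ is $\cH^g$, or $\cH^s$ when $g(r)=r^s$. A compact set has \emph{positive $s$-capacity} if it carries a Borel probability measure $\mu$ with $\iint|z-w|^{-s}\,d\mu(z)\,d\mu(w)<\infty$.

\begin{theorem}[Coen, Gillman, Keleti, King and Zhu {\cite[Theorem 1.1]{CGKKZ}}]\label{main}
Let $\cL$ be a finite or countable set of lines in $\R^d$, let $t\in[0,1]$, and put $s=d-1+t$. There is a compact set $\Gamma\subset[0,1]^d$ with $\dim\Gamma=s$ such that, for every $\ell\in\cL$, the map $\pi_\ell$ is injective on $\Gamma$ and $\dim\pi_\ell(\Gamma)=t$. Moreover:
\begin{enumerate}
\item[(i)] if $t<1$, then $\Gamma$ can be chosen with positive $s$-capacity and $\cH^s(\Gamma)=\infty$;
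\item[(ii)] if $t>0$, then $\Gamma$ can instead be chosen with $\cH^t(\pi_\ell(\Gamma))=0$ for every $\ell\in\cL$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
To our knowledge, the only earlier proof of the full theorem is the original one \cite[Sections 4 and 5]{CGKKZ}. It first arranges that any $d$ consecutive lines in an enumeration have independent directions. It then builds nested families of parallelotopes, cutting each parallelotope by slabs with its own offset and discarding the corner pieces. The analysis needs a geometric lemma on these cuts, twelve conditions on two sequences of parameters, a counting lemma, and a mass estimate in two cases that looks up to $d$ generations ahead.

Other methods give parts of the theorem.
\begin{itemize}
\item Chang, Cs\"ornyei, H\'era and Keleti \cite[Claim 2.4]{CCHK} obtained the dimension statements without injectivity.
\item Eiderman and Larsen \cite{EL} constructed a plane set of dimension $2$ that projects injectively in countably many given directions. It is the graph of a discontinuous function, so it is not compact.
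\item Bell, Fleissner-Kates and Keleti \cite[Sections 1.3 and 11]{BFK} recently showed that a Baire-typical compact subset of $[0,1]^{d-1}\times[0,1]$ with full projection to the first factor has an injective, zero-dimensional projection to any fixed non-horizontal line. This gives the first assertion of Theorem~\ref{main} for $t=0$. These sets have finite $\cH^{d-1}$ measure, so they give neither (i) nor any case with $t>0$.
\end{itemize}

\subsection*{What is new}
Our contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. It treats all $d$, all $t$ and both alternatives together, and it quotes no result from fractal geometry. Write a projection as $p(x,y)=y-a\cdot x$, where $(x,y)\in\R^{d-1}\times\R$. The proof rests on two observations.

First, the condition ``$p/\eps$ is close to $0$ modulo $1$'' makes the image of $p$ small, while the condition ``$p/\eps$ is close to $x_i$ modulo $1$'' lets us read off $x_i$ from $p$. Each condition defines a periodic family of parallel slabs, and the second family is a slight tilt of the first. So injectivity needs no labelling of pieces, and $\Gamma$ is given by the single formula \eqref{gamma}.

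Second, a periodic family of slabs meets a vertical line in a periodic family of intervals, and changing the slope of the slabs only translates these intervals. So the vertical sections of $\Gamma$ contain ordinary Cantor sets, whose size does not depend on the directions. This replaces all the geometry of parallelotopes by the one-line estimate \eqref{fibre}.

The same proof also gives a sharp version for general gauge functions, with injectivity on the whole additive group generated by $\Gamma$. This is Theorem~\ref{gauge}, which is not needed for Theorem~\ref{main}.

\subsection*{Borrowed ideas}
From \cite{CGKKZ} we keep the use of slabs at widely separated scales, the infinite repetition of each line, and the factor $\log^{-2}(1/r)$ that yields positive capacity. The tilt is a continuous counterpart of the device in \cite{EL}, where the binary digits of $x$ are stored in sparse digits of each projection. The Cantor set estimate is classical; see Eggleston \cite{Egg} and Falconer \cite[Chapter 4]{Fal}. Bounding the size of a set through its parallel sections goes back at least to Marstrand \cite{Mar}.

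\section{Proof of Theorem \ref{main}}\label{proof}

We may assume that $\cL\neq\emptyset$. We may also ignore the requirement $\Gamma\subset[0,1]^d$, since translations and dilations preserve all the other properties.

Countably many hyperplanes do not cover $\R^d$, so some unit vector is orthogonal to no line of $\cL$. Take it as the last basis vector of orthonormal coordinates $(x,y)\in\R^{d-1}\times\R$. (If $d=1$, the first factor is a point.) Each $\ell\in\cL$ then has a direction vector $(-a,1)$, and up to a similarity between $\ell$ and $\R$ the map $\pi_\ell$ is
\[
p_a(x,y)=y-a\cdot x .
\]
Let $A\subset\R^{d-1}$ be the countable set of these vectors $a$.

\subsection*{The scales}
According to the alternative we want, put
\[
h(r)=\begin{cases}
c\,r^t/\log^{2}(1/r)&\text{for (i), where }0\le t<1,\\
c\,r^t\log(1/r)&\text{for (ii), where }0<t\le1,
\end{cases}
\qquad\quad g(r)=\frac{h(r)}{\log(1/r)} .
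\]
As $r\to0$ we have $h(r)\to0$, $r=o(h(r))$ and $g(r)=o(h(r))$. The quantity $rh'(r)/h(r)$ equals $t+2/\log(1/r)$ or $t-1/\log(1/r)$ respectively, so it lies in $(0,1)$ for small $r$. Hence we can fix $\delta_0\in(0,1)$ such that $h(r)$ increases and $h(r)/r$ decreases on $(0,\delta_0]$. Choose the constant $c>0$ so that $h(\delta_0)=1$.

For $k\geq1$, given $\delta_{k-1}$ and a positive integer $m_k$, define $\eps_k$ and $\delta_k\in(0,\delta_0]$ by
\[
\eps_k=\frac{\delta_{k-1}}{2m_k},\qquad h(\delta_k)=\frac{h(\delta_{k-1})}{m_k}.
\]
The ratio
\begin{equation}\label{ratio}
\frac{h(\delta_k)}{\eps_k}=\frac{2h(\delta_{k-1})}{\delta_{k-1}}
\end{equation}
does not depend on $m_k$, whereas $\delta_k\to0$ as $m_k\to\infty$. Since $r$ and $g(r)$ are $o(h(r))$, we can therefore fix $m_k$ so large that
\begin{equation}\label{small}
\frac{\delta_k}{\eps_k}<\frac1k\qquad\text{and}\qquad\frac{g(\delta_k)}{\eps_k}<\frac1k .
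\end{equation}
In particular $\delta_k<\eps_k\le\delta_{k-1}/2$, so $\delta_k$ decreases to $0$.

\subsection*{The set}
Let $e_1,\dots,e_{d-1}$ be the standard basis of $\R^{d-1}$. Let $(a_k,u_k)_{k\ge1}$ run through $A\times\{0,e_1,\dots,e_{d-1}\}$, taking each value infinitely often. Put $b_k=a_k+\eps_ku_k$ and
\begin{equation}\label{gamma}
\Gamma=\bigl\{(x,y)\in[0,\delta_0]^{d}:\ y-b_k\cdot x\in\eps_k\Z+[0,\delta_k]\ \text{ for all }k\ge1\bigr\}.
\end{equation}
This set is closed and bounded, hence compact. Fix $a\in A$.

\subsection*{Step 1: the projection is small}
Whenever $(a_k,u_k)=(a,0)$, the bounded set $p_a(\Gamma)$ lies in $\eps_k\Z+[0,\delta_k]$. It is then covered by at most $C_a/\eps_k$ intervals of length $\delta_k$, with $C_a$ independent of $k$. This happens for infinitely many $k$, so \eqref{small} gives $\cH^g(p_a(\Gamma))=0$.

\subsection*{Step 2: the projection is injective}
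Let $(x,y),(x',y')\in\Gamma$ have the same image under $p_a$, and let $1\le i\le d-1$. Whenever $(a_k,u_k)=(a,e_i)$, both $p_a(x,y)-\eps_kx_i$ and $p_a(x',y')-\eps_kx_i'$ lie in $\eps_k\Z+[0,\delta_k]$. Subtracting and dividing by $\eps_k$, we get
\[
\dist(x_i-x_i',\Z)\le\delta_k/\eps_k<1/k .
\]
This holds for infinitely many $k$, and $|x_i-x_i'|\le\delta_0<1$, so $x_i=x_i'$. Thus $x=x'$, and then $y=y'$.

\subsection*{Step 3: the set is large}
Fix $x\in[0,\delta_0]^{d-1}$. The $k$th condition in \eqref{gamma} says that $y$ lies in one of the disjoint intervals $b_k\cdot x+n\eps_k+[0,\delta_k]$, $n\in\Z$. Call these the \emph{$k$-intervals}. Every interval of length $\delta_{k-1}=2m_k\eps_k$ contains at least $m_k$ of them.

Start with $I_0=[0,\delta_0]$, and choose $I_k$ uniformly at random among the $m_k$ leftmost $k$-intervals contained in $I_{k-1}$. The intervals $I_k$ shrink to a point $y$ with $(x,y)\in\Gamma$. Let $\nu_x$ be the distribution of $y$. It is carried by the $k$-intervals, and each of them has mass either $0$ or $1/(m_1\cdots m_k)=h(\delta_k)$.

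Let $J$ be an interval of length $r\in(0,\delta_0]$, and take $k\geq1$ with $\delta_k\le r\le\delta_{k-1}$. At most $r/\eps_k+2$ of the $k$-intervals meet $J$. By \eqref{ratio} and the monotonicity of $h(r)/r$ and $h(r)$,
\begin{equation}\label{fibre}
\nu_x(J)\le\Bigl(\frac r{\eps_k}+2\Bigr)h(\delta_k)
=2r\,\frac{h(\delta_{k-1})}{\delta_{k-1}}+2h(\delta_k)\le4h(r).
\end{equation}

Now choose $x$ uniformly in $[0,\delta_0]^{d-1}$, then choose $y$ as above, and let $\mu$ be the distribution of $(x,y)$.\footnote{Explicitly, the left endpoints of the $I_k$ are $y_0=0$ and $y_k=b_k\cdot x+\eps_k\bigl(\lceil(y_{k-1}-b_k\cdot x)/\eps_k\rceil+\omega_k\bigr)$, where $\omega_k$ is uniform in $\{0,\dots,m_k-1\}$ and $x,\omega_1,\omega_2,\dots$ are independent. So $y=\lim y_k$ is a Borel function of these variables.} This is a probability measure on $\Gamma$. A ball of radius $r$ lies in a cube of side $2r$, so \eqref{fibre} and Fubini's theorem give
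\begin{equation}\label{ball}
\mu(B(z,r))\le C\,r^{d-1}h(r)\qquad(z\in\R^d,\ 0<r\le\delta_0),
\end{equation}
with $C=8(2/\delta_0)^{d-1}$.

\subsection*{Step 4: conclusion}
If sets of diameters $r_j\in(0,\delta_0]$ cover $\Gamma$, then \eqref{ball} gives
\begin{equation}\label{cover}
\sum_j r_j^{d-1}h(r_j)\ge1/C .
\end{equation}
The functions $h$ and $g$ differ from $r^t$ only by constant and logarithmic factors. Hence $\dim\Gamma\ge s$ by \eqref{cover}, and $\dim p_a(\Gamma)\le t$ by Step~1. For an interval $J$ of length $r\le1$, the set $\Gamma\cap p_a^{-1}(J)$ is covered by $O(r^{1-d})$ balls of radius $r$. This gives the middle inequality in
\[
s\le\dim\Gamma\le d-1+\dim p_a(\Gamma)\le d-1+t=s .
\]
So $\dim\Gamma=s$ and $\dim p_a(\Gamma)=t$.

In case (ii) we have $g(r)=c\,r^t$, and Step~1 says that $\cH^t(p_a(\Gamma))=0$.

In case (i) we have $r^{d-1}h(r)=c\,r^s/\log^2(1/r)=o(r^s)$, so \eqref{cover} gives $\cH^s(\Gamma)=\infty$. For $s>0$ and every $z$, \eqref{ball} also gives
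\[
\int\frac{d\mu(w)}{|z-w|^{s}}
=s\int_0^\infty\frac{\mu(B(z,r))}{r^{s+1}}\,dr
\le\delta_0^{-s}+scC\int_0^{\delta_0}\frac{dr}{r\log^2(1/r)} .
\]
The right side is finite and independent of $z$, so $\Gamma$ has positive $s$-capacity. (For $s=0$ this is trivial. Even the logarithmic capacity is then positive, by the convergence of the same integral.) This proves Theorem~\ref{main}. \qed

\section{A sharper statement from the same proof}

The construction uses very little about $g$ and $h$. Also, the conditions in \eqref{gamma} behave well under addition, a feature familiar from the additive groups of prescribed dimension of Erd\H os and Volkmann \cite{EV}. These two facts give the following result.

\begin{theorem}\label{gauge}
Let $\cL$ be a nonempty finite or countable set of lines in $\R^d$. Let $g$ and $h$ be continuous and strictly increasing on $(0,\delta_0]$, where $0<\delta_0<1$, with limit $0$ at $0$. Suppose that $h(r)/r$ is nonincreasing and tends to $\infty$ as $r\to0$. The following are equivalent.
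\begin{enumerate}
\item[(a)] $\liminf_{r\to0}g(r)/h(r)=0$.
\item[(b)] There is a compact set $\Gamma\subset\R^d$ that carries a probability measure satisfying \eqref{ball} for some $C$, and has $\cH^g(\pi_\ell(\Gamma))=0$ for every $\ell\in\cL$.
\item[(c)] There is a set $\Gamma$ as in \textup{(b)} such that, for every $\ell\in\cL$, the map $\pi_\ell$ is injective on the additive group $G$ generated by $\Gamma$, and $\cH^g(\pi_\ell(G))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b). Assume (b). The part of $\Gamma$ that projects into an interval of length $r\le\delta_0$ on $\ell$ is covered by $O(r^{1-d})$ balls of radius $r$, so it has measure $O(h(r))$. Thus $\cH^h(\pi_\ell(\Gamma))>0$. Since $\cH^g(\pi_\ell(\Gamma))=0$, (a) follows.

Assume (a), and normalize so that $h(\delta_0)=1$. We can still achieve \eqref{small}. Indeed, for $r<\delta_{k-1}$ the choice $m_k=\lceil h(\delta_{k-1})/h(r)\rceil$ gives $h(r)/2\le h(\delta_k)\le h(r)$. Hence $\delta_k\le r$ and $g(\delta_k)/h(\delta_k)\le2g(r)/h(r)$. By \eqref{ratio}, it is enough to take both $r$ and $g(r)/h(r)$ sufficiently small.

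Define $\Gamma$ by \eqref{gamma}, but now let $(a_k,u_k)$ take each value in $A\times\Q^{d-1}$ infinitely often. Step~3 is unchanged and gives \eqref{ball}. The group $G$ is the union of the bounded sets $G_n$ of sums of at most $n$ elements of $\Gamma\cup(-\Gamma)$, and every $(x,y)\in G_n$ satisfies
\[
y-b_k\cdot x\in\eps_k\Z+[-n\delta_k,n\delta_k]\qquad(k\ge1).
\]
When $(a_k,u_k)=(a,0)$, this covers $p_a(G_n)$ by at most $C_{a,n}/\eps_k$ intervals of length $\delta_k$. So $\cH^g(p_a(G_n))=0$ for every $n$. As $\pi_\ell$ is $p_a$ followed by a similarity of ratio at most $1$, we get $\cH^g(\pi_\ell(G))=0$.

Finally, let $(x,y)\in G_n$ and $p_a(x,y)=0$. When $(a_k,u_k)=(a,u)$, the last display gives $\dist(u\cdot x,\Z)<n/k$. So $u\cdot x\in\Z$ for every $u\in\Q^{d-1}$, which forces $x=0$ and then $y=0$. Thus the linear map $p_a$ is injective on $G$.
\end{proof}

\end{document}
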